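\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\bf\large A short proof of the log-convex density theorem in the plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Weight area and length in $\mathbb{R}^2$ by the density $f(x)=e^{h(|x|)}$, where $h:[0,+\infty)\to\mathbb{R}$ is convex and non-decreasing. We give a short proof that centred balls have least weighted perimeter for their weighted volume, and we identify all minimisers. These results are due to Chambers for smooth densities and to McGillivray in the present generality. We show that the outermost boundary curve of a minimiser has positive curvature, and that it would violate the unweighted Heintze--Karcher inequality unless it is a centred circle or lies where $f$ is constant. The proof needs no symmetrisation and no comparison theory for differential equations.
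\end{abstract}

\section{Introduction}

Let $h:[0,+\infty)\to\mathbb{R}$ be convex and non-decreasing, and put
\begin{equation}\label{density}
f(x):=e^{h(|x|)}\qquad(x\in\mathbb{R}^2).
\end{equation}
A set $E\subset\mathbb{R}^2$ of locally finite perimeter has weighted volume and weighted perimeter
\[
V_f(E):=\int_E f\,dx,\qquad P_f(E):=\int_{\mathbb{R}^2}f\,d|D\chi_E|.
\]
For $v>0$ the associated isoperimetric problem is
\begin{equation}\label{problem}
I_f(v):=\inf\big\{P_f(E):V_f(E)=v\big\}.
\end{equation}
The purpose of this note is to give a short proof of the following theorem.

\begin{theorem}\label{main}
For every density of the form (\ref{density}) and every $v>0$, the centred ball of weighted volume $v$ attains the infimum in (\ref{problem}).
\end{theorem}

Write $\varrho$ for the left derivative of $h$ on $(0,+\infty)$. It is non-negative and non-decreasing. Set
\[
R:=\inf\{\varrho>0\}=\sup\{\tau\geq0:h(\tau)=h(0)\}\in[0,+\infty].
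\]
The same argument settles uniqueness. Two sets are called equivalent if they differ by a null set.

\begin{theorem}\label{unique}
Assume that $R<+\infty$ and let $v_0:=V_f(B(0,R))$. Every minimiser of (\ref{problem}) is equivalent to
\begin{itemize}
\item[(i)] a ball contained in $\overline B(0,R)$, if $v\leq v_0$;
\item[(ii)] a centred ball, if $v>v_0$.
\end{itemize}
\end{theorem}

For smooth densities Theorem \ref{main} is the planar case of a conjecture of Brakke, recorded as \cite{RCBM} Conjecture 3.12. Partial results were obtained in \cite{Borell}, \cite{KZ} and \cite{FM}. Chambers \cite{Chambers} proved the conjecture in all dimensions for $C^3$ densities, by spherical symmetrisation and a detailed analysis of the generating curve. In the form above, both theorems are due to McGillivray \cite{McG}. That proof also symmetrises, and then relies on a reverse Hermite--Hadamard inequality and on comparison theorems for the distribution functions of solutions of linear and Riccati equations. The proof given here dispenses with all of these steps. It is two-dimensional and does not recover the theorem of \cite{Chambers} in higher dimensions.

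The idea is easiest to see when $f$ is smooth. Let $\Gamma$ be the outermost boundary curve of a minimiser, $D$ the region it encloses and $k$ its curvature. Let $p$ and $q$ be the normal and tangential components of the position vector, so that $\dot p=kq$ and $\dot q=1-kp$. The Euler--Lagrange equation reads
\[
k=\lambda-\partial_p\,h\big(\sqrt{p^2+q^2}\,\big).
\]
Evaluating it at a point farthest from the origin shows that $k>0$ everywhere, so the point $(p,q)$ travels clockwise. By convexity, $1/k$ is a non-decreasing function of $p$ for fixed $q$. Hence $\oint dq/k\leq0$. On the other hand,
\[
\oint\frac{dq}{k}=\oint\frac{ds}{k}-2|D|\geq0
\]
by the Heintze--Karcher inequality, which for curves follows from the classical isoperimetric inequality in one line. The first inequality is strict unless $\Gamma$ is a centred circle or lies where $f$ is constant.

Several ingredients are borrowed. Playing the Heintze--Karcher inequality \cite{HK} against an integral identity is the method of Ros \cite{Ros} for Alexandrov's theorem. Johne and Silini \cite{JS} and Bai and Xia \cite{BX1}, \cite{BX2} have recently obtained Alexandrov-type theorems for classes of radial densities that include $e^{|x|^2/4}$. The papers \cite{JS} and \cite{BX1} rest on weighted Heintze--Karcher inequalities, whereas only the unweighted one is needed here. Related rigidity results, for convex hypersurfaces whose curvature is a function of the support function and the distance to the origin, are proved by Ivaki and Milman \cite{IM}. Our first integral is the integrated form of the differential equation in \cite{McG} Section 6. The lower bound on the curvature by means of a farthest point follows \cite{MP} Theorem 6.5 and \cite{McG} Section 7. Comparisons between paired boundary points occur in both \cite{Chambers} and \cite{McG}. The simplification comes from pairing points with the same value of $q$.

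Section 2 states the results that we quote, none of which involves log-convexity. Section 3 deduces that minimisers exist and have $C^1$ boundary. In Section 4 we obtain a first integral from variations that preserve $|x|$ and so require no derivative of $h$. Section 5 shows that the curvature is positive. The key estimate is Theorem \ref{reverse} in Section 6, and Section 7 concludes.

\section{Preliminaries}

The function $h$ is Lipschitz on bounded intervals, so $f$ is locally Lipschitz. We write $|E|$, $P(E)$ and $P(E,U)$ for unweighted area, perimeter and perimeter in an open set $U$.

\medskip

\noindent{\em The classical isoperimetric inequality} (\cite{Maggi} Theorem 14.1). If $0<|E|<+\infty$ then $P(E)^2\geq4\pi|E|$, with equality if and only if $E$ is equivalent to a ball.

\medskip

\noindent{\em Existence} (\cite{MP} Theorems 3.3 and 5.9). For a positive, continuous, radial, non-decreasing density that tends to infinity, (\ref{problem}) has a minimiser for each $v>0$, and every minimiser is equivalent to a bounded set.

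\medskip

\noindent{\em Almost minimal boundaries} (\cite{Tam} Theorem 1.9). Let $E\subset\mathbb{R}^2$ have locally finite perimeter. Suppose that there are $K,\delta_0>0$ such that
\begin{equation}\label{almost}
P(E,U)\leq\inf\{P(F,U):F\Delta E\subset\subset U\}+K\delta^2
\end{equation}
for every ball $U$ of radius $\delta<\delta_0$. Then $E$ is equivalent to an open set with $C^1$ boundary, that is, one which near each boundary point is the region on one side of a $C^1$ graph.

\medskip

\noindent{\em Turning of the tangent} (\cite{Hopf}). The tangent of a positively oriented $C^1$ Jordan curve turns through a total angle $2\pi$.

\medskip

\noindent{\em The area formula} (\cite{AFP} Theorem 2.71). Let $q$ be a Lipschitz function on a circle $\mathbb{R}/L\mathbb{Z}$. Then $\dot q=0$ a.e. on $\{q=0\}$. For a.e. $t$ the set $\{q=t\}$ is finite, and $\dot q$ exists and is non-zero at each of its points. For every bounded Borel function $w$,
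\begin{equation}\label{area}
\oint w\,\dot q\,ds=\int_{\mathbb{R}}\;\sum_{q(s)=t}w(s)\operatorname{sgn}\dot q(s)\,dt.
\end{equation}

\section{Existence and regularity of minimisers}

Both results of this section are known (see \cite{MP} Section 4 and \cite{Morgan}). We include proofs because they follow quickly from the formulae
\begin{equation}\label{dilate}
V_f(\mu F)=\mu^2\int_Ff(\mu x)\,dx,\qquad P_f(\mu F)=\mu\int f(\mu x)\,d|D\chi_F|\qquad(\mu>0).
\end{equation}

\begin{lemma}\label{monotone}
If $v\leq V_f(F)<+\infty$ then $P_f(F)\geq I_f(v)$.
\end{lemma}

\begin{proof}
By continuity, $V_f(\mu F)=v$ for some $\mu\in(0,1]$. As $h$ is non-decreasing, $P_f(\mu F)\leq P_f(F)$.
\end{proof}

\begin{theorem}\label{regular}
Suppose that $h$ is not constant. Then (\ref{problem}) has a minimiser, and every minimiser is equivalent to a bounded open set with $C^1$ boundary.
\end{theorem}

\begin{proof}
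The density tends to infinity, so minimisers exist and may be taken bounded. Let $E$ be one. We verify (\ref{almost}) for a ball $U$ of small radius $\delta$, which we may assume meets $E$. The constants $C$ below depend only on $E$ and $f$.

Let $F\Delta E\subset\subset U$ and $P(F,U)\leq P(E,U)$. Then $P(F)\leq P(E)$ and $V_f(F)\geq v-C\delta^2$. By (\ref{dilate}) there is $\mu\in[1,1+C\delta^2]$ with $V_f(\mu F)\geq v$. Lemma \ref{monotone} and the local Lipschitz continuity of $f$ give
\[
P_f(E)\leq P_f(\mu F)\leq P_f(F)+C\delta^2.
\]
Cancel the perimeter outside $U$ and use $\sup_Uf\leq(1+C\delta)\inf_Uf$ to obtain
\[
P(E,U)\leq(1+C\delta)P(F,U)+C\delta^2.
\]
This also holds, trivially, when $P(F,U)>P(E,U)$. The infimum in (\ref{almost}) is at most $2\pi\delta$, as one sees by removing from $E$ concentric balls that increase to $U$. Taking the infimum over $F$ therefore yields (\ref{almost}).
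\end{proof}

\section{A first integral}

In Sections 4--6 we assume that $h$ is not constant and that $E$ is a bounded open minimiser with $C^1$ boundary. Thus $\partial E$ is a finite union of disjoint $C^1$ Jordan curves. Let $\Gamma$ be one of these that contains a point of $\partial E$ farthest from the origin, and let $D$ be the region it encloses. Put
\[
a:=\min_\Gamma|x|,\qquad b:=\max_\Gamma|x|.
\]
Both $E$ and $D$ lie in $B(0,b)$. Hence $E$ lies on the inner side of $\Gamma$ at the farthest point, and so all along $\Gamma$.

Identify $\mathbb{R}^2$ with $\mathbb{C}$ and let $\gamma:\mathbb{R}/L\mathbb{Z}\to\Gamma$ be an anticlockwise parametrisation by arc-length. Write the outer unit normal as $e^{i\alpha}$, with $\alpha$ continuous on $\mathbb{R}$, and define continuous real functions $p,q,r$ by
\[
\dot\gamma=ie^{i\alpha},\qquad\gamma=(p+iq)e^{i\alpha},\qquad r=|\gamma|=\sqrt{p^2+q^2}.
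\]
Then $\overline\gamma\dot\gamma=q+ip$. In particular, $\dot r=q/r$ wherever $r\neq0$.

\begin{proposition}\label{integral}
Suppose that $a<b$. There exist a constant $\lambda\geq\varrho(b)+1/b$ and a strictly increasing Lipschitz function $\phi$ on $[a,b]$ such that $p=\phi(r)$ and
\begin{equation}\label{ode}
\phi'(\tau)=\lambda\tau-\varrho(\tau)\phi(\tau)\quad\text{for a.e. }\tau\in(a,b).
\end{equation}
\end{proposition}

\begin{proof}
Put $G(\tau):=\int_0^\tau ue^{h(u)}\,du$. Let $\eta$ be a continuous function on $\mathbb{R}/L\mathbb{Z}$ with
\begin{equation}\label{constraints}
\oint\eta\,ds=\oint G(r)\,\eta\,ds=0.
\end{equation}
It has a periodic primitive $\xi$. The curves $\gamma_\varepsilon:=e^{i\varepsilon\xi}\gamma$ satisfy
\[
|\gamma_\varepsilon|=r,\qquad
\operatorname{Im}(\overline{\gamma_\varepsilon}\,\dot\gamma_\varepsilon)=p+\varepsilon r^2\eta,\qquad
|\dot\gamma_\varepsilon|^2=1+2\varepsilon p\eta+\varepsilon^2r^2\eta^2.
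\]
For small $|\varepsilon|$ they are $C^1$-close to $\gamma$, so they are Jordan curves that avoid $\partial E\setminus\Gamma$. Let $E_\varepsilon$ be the set obtained from $E$ by moving $\Gamma$ to $\gamma_\varepsilon$. The vector field $G(|x|)x/|x|^2=x\int_0^1uf(ux)\,du$ is locally Lipschitz and has divergence $f$. Therefore
\begin{align*}
V_f(E_\varepsilon)-V_f(E)&=\varepsilon\oint G(r)\,\eta\,ds=0,\\
P_f(E_\varepsilon)-P_f(E)&=\varepsilon\oint e^{h(r)}p\,\eta\,ds+O(\varepsilon^2).
\end{align*}
By minimality, $\oint e^{h(r)}p\,\eta\,ds=0$ whenever (\ref{constraints}) holds. It follows by linear algebra that
\[
e^{h(r)}p=\lambda G(r)+c
\]
for some constants $\lambda$ and $c$. Thus $p=\phi(r)$ with $\phi:=(\lambda G+c)e^{-h}$. This function is Lipschitz on $[a,b]$, and its left derivative is given by the formula in (\ref{ode}) at every $\tau\in(a,b]$.

Since $r$ takes all values in $[a,b]$, we have $|\phi(\tau)|\leq\tau$ there. At a farthest point $p=r$, so $\phi(b)=b$. The left derivative of $\phi$ at $b$ is therefore at least $1$, that is, $b(\lambda-\varrho(b))\geq1$. Finally, $\phi'(\tau)\geq\tau(\lambda-\varrho(b))>0$ a.e., so $\phi$ is strictly increasing.
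\end{proof}

Where $q\neq0$ we define
\begin{equation}\label{kappa}
\kappa:=\lambda-\varrho(r)\,\frac pr,\qquad\text{so that}\qquad\frac1b\leq\kappa\leq2\lambda.
\end{equation}

\section{Positivity of the curvature}

The first integral carries no information about arcs of centred circles contained in $\Gamma$. The next lemma excludes those that bend the wrong way.

\begin{lemma}\label{chord}
If $a<b$ then the set $Z:=\{p=-r\}$ is finite.
\end{lemma}

\begin{proof}
The function $\phi(\tau)+\tau$ is non-negative and strictly increasing on $[a,b]$, so $r=a$ on $Z$. Suppose that $Z$ is infinite. Then $a>0$ and $Z$ has an accumulation point $s_0\in Z$. The outer normal at $\gamma(s_0)$ points to the origin. So in a small rectangle about $\gamma(s_0)$ the set $E$ is the region below a $C^1$ graph, and the ball $B(0,a)$, which does not meet $\Gamma$, lies above the graph.

Choose $s_1\in Z\setminus\{s_0\}$ close to $s_0$. The open chord from $\gamma(s_0)$ to $\gamma(s_1)$ lies in $B(0,a)$, hence above the graph. Add to $E$ the region between the graph and the chord. This increases $V_f$. It strictly decreases $P_f$, because the chord is shorter than the arc it replaces, and $f\leq e^{h(a)}$ on the chord while $f\geq e^{h(a)}$ on the arc. This contradicts Lemma \ref{monotone}.
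\end{proof}

\begin{proposition}\label{curvature}
Suppose that $a<b$. Then $q$ is Lipschitz, the curvature $k:=\dot\alpha$ exists a.e., and
\begin{itemize}
\item[(i)] $\dot q=1-kp$ a.e., and $k=\kappa$ a.e. on $\{q\neq0\}$;
\item[(ii)] $k\geq1/b$ a.e., and $\oint k\,ds=2\pi$.
\end{itemize}
\end{proposition}

\begin{proof}
The function $p=\phi(r)$ is Lipschitz. On the open set $\{q\neq0\}$ the function $r$ is $C^1$ with $\dot r=q/r\neq0$, so (\ref{ode}) gives $\dot p=\kappa q$ a.e. there. On the same set $q=\pm\sqrt{r^2-p^2}$ is locally Lipschitz, with derivative $1-\kappa p$ a.e. This derivative is bounded. Since $q$ is continuous and vanishes elsewhere, it is Lipschitz on all of $\mathbb{R}/L\mathbb{Z}$.

Hence $e^{i\alpha}=\gamma/(p+iq)$ and $\alpha$ are locally Lipschitz on $\{r\neq0\}$, a set which omits at most one point. Differentiating $p+iq=\gamma e^{-i\alpha}$ gives $\dot p=kq$ and $\dot q=1-kp$ a.e., and {\em (i)} follows.

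On $\{q\neq0\}$ we have $k\geq1/b$ a.e. by (\ref{kappa}). Almost everywhere on $\{q=0\}$ we have $\dot q=0$ and, by Lemma \ref{chord}, $p=r$. So there $k=1/r\geq1/b$. Finally, $\alpha$ is continuous and $k$ is positive, so $\oint k\,ds=\alpha(L)-\alpha(0)=2\pi$.
\end{proof}

\section{A reverse Heintze--Karcher inequality}

\begin{theorem}\label{reverse}
If $a<b$ and $R<b$ then $\displaystyle\oint\frac{ds}{k}<2|D|$.
\end{theorem}

\begin{proof}
The divergence theorem gives $\oint p\,ds=2|D|$. By Proposition \ref{curvature} and (\ref{area}),
\begin{equation}\label{levels}
\oint\frac{ds}{k}-2|D|=\oint\frac{\dot q}{k}\,ds=\int_{\mathbb{R}}S(t)\,dt,
\qquad S(t):=\sum_{q(s)=t}\frac{\operatorname{sgn}\dot q(s)}{\kappa(s)}.
\end{equation}
Fix $t\neq0$ such that $\{q=t\}$ is finite and $\dot q$ exists and is non-zero at each of its points. Consider the set $\{q>t\}$ if $t>0$, and the set $\{q<t\}$ if $t<0$. As $q$ vanishes somewhere, this set is a finite union of open arcs. Their end-points are distinct and make up $\{q=t\}$.

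On each arc $r$ is strictly monotone, because $\dot r=q/r$. Label the end-points $s_1,s_2$ so that $r_1<r_2$, where $r_j:=r(s_j)$ and $p_j:=p(s_j)$. For either sign of $t$ we have $\dot q(s_1)>0>\dot q(s_2)$. The arc therefore contributes $1/\kappa(s_1)-1/\kappa(s_2)$ to $S(t)$.

Now $p_1<p_2$ since $\phi$ is strictly increasing, and $|p_1|<|p_2|$ since $p_j^2=r_j^2-t^2$. Hence $p_2>0$. As $\varrho$ is non-negative and non-decreasing,
\[
\varrho(r_1)\frac{p_1}{r_1}\leq\varrho(r_2)\sqrt{1-\frac{t^2}{r_1^2}}
\leq\varrho(r_2)\sqrt{1-\frac{t^2}{r_2^2}}=\varrho(r_2)\frac{p_2}{r_2},
\]
and the second inequality is strict if $r_2>R$. By (\ref{kappa}), $\kappa(s_1)\geq\kappa(s_2)>0$. So every arc makes a non-positive contribution, which is negative if $r_2>R$. In particular, $S\leq0$ a.e.

Since $r$ rises from $\max\{a,R\}$ to $b$, there is $s_0$ with $r(s_0)>R$ and $q(s_0)>0$. For a.e. $t\in(0,q(s_0))$ the arc containing $s_0$ has $r_2>R$, so $S(t)<0$. Thus the right-hand side of (\ref{levels}) is negative.
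\end{proof}

\begin{corollary}\label{circle}
If $b>R$ then $\Gamma$ is the centred circle of radius $b$.
\end{corollary}

\begin{proof}
Otherwise $a<b$. The classical isoperimetric inequality, the Cauchy--Schwarz inequality, Proposition \ref{curvature} and Theorem \ref{reverse} then give the contradiction
\[
4\pi|D|\leq L^2\leq\oint k\,ds\oint\frac{ds}{k}=2\pi\oint\frac{ds}{k}<4\pi|D|.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorems \ref{main} and \ref{unique}]
If $h$ is constant then Theorem \ref{main} is the classical isoperimetric inequality. Suppose that $h$ is not constant, so that $R<+\infty$. By Theorem \ref{regular} minimisers exist. Let $E$ be any one of them, taken to be bounded and open with $C^1$ boundary, and define $b$ and $\Gamma$ as in Section 4. Let $B=B(0,\tau)$ have weighted volume $v$. As $E\subset B(0,b)$, we have $\tau\leq b$.

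Suppose first that $b>R$. By Corollary \ref{circle},
\[
I_f(v)=P_f(E)\geq2\pi be^{h(b)}\geq2\pi\tau e^{h(\tau)}=P_f(B)\geq I_f(v).
\]
So $B$ is a minimiser and $b=\tau$. Then $E\subset B$ and $V_f(E)=V_f(B)$, so $E$ is equivalent to $B$. In this case $v>v_0$.

Suppose next that $b\leq R$. Then $v\leq v_0$, and the closures of $E$ and $B$ lie in $\overline B(0,R)$, where $f$ is constant. Hence $|E|=|B|$, and the classical isoperimetric inequality gives $P_f(E)\geq P_f(B)$. As $E$ is a minimiser, equality holds. So $B$ is a minimiser, and $E$ is equivalent to a ball, which is contained in $\overline B(0,R)$.

In both cases $B$ is a minimiser, which proves Theorem \ref{main}. The two cases occur precisely when $v>v_0$ and $v\leq v_0$ respectively, which proves Theorem \ref{unique}.
\end{proof}

\end{document}
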